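\documentstyle[aps,pre,eqsecnum]{revtex}
\input amssym.def \input amssym.tex

\begin{document}
\draft

\title{The Exact Ground State of the Frenkel-Kontorova Model\\
with Paraboloidal Wells in Any Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
A chain of particles joined by springs moves in $d$ dimensions, in a periodic
potential formed from $N$ paraboloids per cell with generic positions,
arbitrary heights, and large but possibly unequal curvatures. Its ground state
problem is reduced to a bounded number of convex minimizations over finite
polytopes. For $N=1$ no minimization remains. On every non-rectangular planar
lattice all ground states are then given by a continued fraction algorithm,
valid on the triangular lattice for curvatures above $16/5$, and some of them
have no hull function.
\end{abstract}

\section{Introduction}
\label{sec1}

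Most exact knowledge of the Frenkel-Kontorova model rests on the fact that its
particles move on a line. Ground states with the same mean spacing then cannot
cross, and this leads to their description by a monotone hull function
\cite{AL}. When the positions are vectors, as for a chain lying on a crystal
surface, equilibrium configurations are orbits of a symplectic map in four or
more dimensions, and no such ordering is available. Mather \cite{Mather} showed
that minimizing measures still exist for every mean spacing. Their structure is
largely unknown, and Hedlund's example \cite{Hedlund} shows that they can be
mere mixtures of a few periodic orbits.

On the line, the model with a piecewise parabolic potential can be solved. The
case of one parabola per period is due to Aubry and Percival \cite{AP}.
Griffiths, Schellnhuber and Urbschat \cite{GSU} treated $N$ parabolas of equal
curvature, and used the hull function to reduce the problem to minimizing a
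convex function on a simplex.

Here we obtain a reduction of this kind in any dimension $d$, for any $N$, and
without requiring equal curvatures (Result~1). The hull function is replaced by
a recursion which computes the frequency of every finite pattern in the chain.
For $N=1$ the recursion solves the problem outright (Result~2). For $N=1$ and
$d=2$ we find all ground states at every mean spacing and prove that the energy
is strictly convex (Result~3). There are two restrictions. For $d\geq2$ the
geometry must be nondegenerate, as almost every geometry is. Also, the
curvatures must exceed a bound, which is independent of the heights and of the
mean spacing. For the triangular lattice the bound is $16/5$, and the solution
is false at small curvature.

The extension is of interest for two reasons. First, it provides a
four-dimensional symplectic map, not a product of area-preserving ones, whose
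minimizing measures are all known. Second, these measures show behavior which
cannot occur on the line. Some commensurate ground states differ from their
mirror images, and some incommensurate ones are not quasiperiodic.

Previous exact work on parabolic wells concerns mainly $d=1$ and equal
curvatures. Kao, Lee and Tzeng \cite{KLT} obtained the phase diagram for $N$
wells; the ``higher dimensions'' of their title are those of the parameter
space. Numerical methods are given in \cite{SUGS}, and unequal curvatures are
posed as a problem in \cite{GSU}. For $d\geq2$, Chen, MacKay and Meiss
\cite{CMM} constructed quasiperiodic cantori of sawtooth maps, and MacKay and
Meiss \cite{MM} did so near any nondegenerate anti-integrable limit. These are
equilibrium states, which need not minimize the energy.

Several tools come from other fields. The use of a subaction, and the
observation that a minimizing measure couples past and future as an optimal
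transport plan, belong to ergodic optimization \cite{Jenkinson,LOT}. Counting
words through their extensions is standard \cite{Cassaigne}. The first stage of
our planar algorithm is that of Arnoux and Rauzy \cite{AR}. The planar solution
may be regarded as a three-species counterpart, for exponential interactions,
of Hubbard's most uniform configurations \cite{Hubbard}.

The model is defined in Sec.~\ref{sec2}, and the continuous variables are
eliminated in Sec.~\ref{sec3}. Section~\ref{sec4} derives the rule which takes
the place of ordering, and Sec.~\ref{sec5} uses it to carry out the reduction.
Sections~\ref{sec6} and \ref{sec7} treat $N=1$, and Sec.~\ref{concl} lists open
problems. Three technical arguments are placed in appendices.

\section{Energy and Ground States}
\label{sec2}

Let $\Lambda$ be a lattice in ${\Bbb R}^d$, let $\Omega$ be its closed Voronoi
cell about the origin, and let $\rho=\max_{u\in\Omega}|u|$. The wells are
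centered at the points of $T=\{t_1,\ldots,t_N\}+\Lambda$, with the $t_l$
distinct modulo $\Lambda$. A well in $t_l+\Lambda$ has {\it type} $l$. The
energy is
\begin{equation}
H=\sum_j\left[{\textstyle\frac12}|u_{j+1}-u_j|^2+V(u_j)\right],\qquad
V(u)=\min_{t\in T}\left[{\textstyle\frac12}\kappa(t)|u-t|^2+h(t)\right],
\label{2.1}
\end{equation}
where $\kappa(t)>0$ and $h(t)$ depend only on the type. We write $\kappa$ for
the smallest curvature.

Assign particle $j$ to a well $\tau_j$, with curvature $\kappa_j$ and height
$h_j$, and set
\begin{equation}
\hat u_j=u_j-\tau_j,\qquad \sigma_j=\tau_{j+1}-\tau_j,\qquad
v_j=u_{j+1}-u_j=\sigma_j+\hat u_{j+1}-\hat u_j .
\label{2.2}
\end{equation}
The pair $(\tau_j,\tau_{j+1})$, taken up to translation by $\Lambda$, is called
the {\it step} $z_j$. A step $x$ is an edge of a directed graph on the $N$
types, and has a displacement $\sigma(x)$. A {\it word} $w$ is a path of $|w|$
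steps in this graph. There is one empty word for each type.

A {\it state} is a shift-invariant probability measure on sequences
$(z_j,\hat u_j)$ with finite second moments. Its mean spacing is
$\langle\sigma_0\rangle=\langle v_0\rangle$, and its energy per particle is
\begin{equation}
{\cal E}=\left\langle{\textstyle\frac12}|v_0|^2+
{\textstyle\frac12}\kappa_0|\hat u_0|^2+h_0\right\rangle .
\label{2.3}
\end{equation}
The frequency of a word is denoted by $P(w)$, and $w$ {\it occurs} if $P(w)>0$.

A {\it ground state} minimizes ${\cal E}$ at a given mean spacing $\omega$. The
minimum $\epsilon(\omega)$ is a finite convex function on ${\Bbb R}^d$. It is
attained, since a bound on ${\cal E}$ bounds the second moments, so that
Fatou's lemma applies to a weak limit. Expression (\ref{2.3}) equals the mean
summand of (\ref{2.1}) when every particle is assigned to its lowest
paraboloid, and is larger otherwise. Thus ground states are the minimizing
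measures of \cite{Mather}.

Only finitely many steps occur in a ground state. To see this, let $c$ be a
subgradient of $\epsilon$ at $\omega$. The ground state minimizes
${\cal E}-c\cdot\langle v_0\rangle$ among all states, and up to a constant this
is (\ref{2.3}) with $v_0-c$ in place of $v_0$. We may subtract from each
$\sigma_j$ a lattice vector nearest to $v_j-c$, leaving the types and the
$\hat u_j$ unchanged. Minimality therefore requires $v_j-c\in\Omega$, and hence
$\omega-c\in\Omega$. Varying the $\hat u_j$ gives
$\kappa_j\hat u_j=v_j-v_{j-1}$. Since $\Omega$ is convex and symmetric,
(\ref{2.2}) yields
\begin{equation}
\sigma_j-c\in(1+4/\kappa)\,\Omega .
\label{2.4}
\end{equation}
For $\kappa\geq4$, all steps thus belong to the finite set
\begin{equation}
{\cal A}=\{x:\ |\sigma(x)-\omega|\leq R\},\qquad R=3\rho .
\label{2.5}
\end{equation}

\section{Elimination of the Displacements}
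\label{sec3}

Given a sequence drawn from finitely many steps, define $\lambda_j\in[0,1]$ and
bounded vectors $b_j$ by
\begin{equation}
\lambda_j=\frac{1}{2+\kappa_{j+1}-\lambda_{j+1}},\qquad
b_j=(1-\lambda_j)\sigma_j+\lambda_jb_{j+1}.
\label{3.1}
\end{equation}
Both recursions are contractions, because $\lambda_j\leq1/(1+\kappa)$. So
$\lambda_j$ is a convergent continued fraction, and $b_j$ is a weighted average
of $\sigma_j,\sigma_{j+1},\ldots$. Put
$W_j(\hat u)=\frac12(1-\lambda_j)|\hat u|^2-b_j\cdot\hat u$. Completing the
square in $\hat u_{j+1}$ gives
\begin{eqnarray}
&&{\textstyle\frac12}|v_j|^2+{\textstyle\frac12}\kappa_{j+1}|\hat u_{j+1}|^2
+h_{j+1}+W_{j+1}(\hat u_{j+1})\nonumber\\
&&\qquad=W_j(\hat u_j)+f_j+\frac{1}{2\lambda_j}
\left|\hat u_{j+1}-\lambda_j(\hat u_j-\sigma_j+b_{j+1})\right|^2,
\label{3.2}
\end{eqnarray}
where
\begin{equation}
f_j=h_{j+1}+{\textstyle\frac12}|\sigma_j|^2-
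{\textstyle\frac12}\lambda_j|\sigma_j-b_{j+1}|^2 .
\label{3.3}
\end{equation}

The $W$ terms cancel on averaging. For a given law of the steps, the best
displacements are therefore the unique bounded solution of
$\hat u_{j+1}=\lambda_j(\hat u_j-\sigma_j+b_{j+1})$. From now on we make this
choice and identify a state with the law of its steps. Then
\begin{equation}
{\cal E}=\langle f_0\rangle .
\label{3.4}
\end{equation}
The function $f_0$ depends only on $z_0,z_1,\ldots$, and the first $n$ of these
steps fix it to within $O((1+\kappa)^{-n})$.

For equal curvatures $\lambda_j$ is a constant $\lambda$, with
$\lambda+\lambda^{-1}=2+\kappa$. The Green's function calculation of
\cite{GSU} then applies to each component and gives
\begin{equation}
v_j=\sum_kg(j-k)\sigma_k,\qquad
{\cal E}=\langle h_0\rangle+
{\textstyle\frac12}\sum_kg(k)\langle\sigma_0\cdot\sigma_k\rangle ,
\label{3.5}
\end{equation}
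where $g(k)=\gamma\lambda^{|k|}$, $\gamma=(1+4/\kappa)^{-1/2}$, and
$\sum_kg(k)=1$.

\section{Exchange of Half-Chains}
\label{sec4}

Call a state with finitely many steps {\it $L$-minimal}, for $L\geq1$, if it
has the least energy among states with the same frequencies of words of length
$L$. A ground state is 1-minimal. Throughout this section we subtract $\omega$
from every displacement. This changes $f_0$ by a function of $z_0$ alone, so it
does not affect $L$-minimality.

Write a sequence as $pwq$, where $w=z_0\cdots z_{n-1}$ is a word, $p$ is its
past and $q$ its future. The future acts on $w$ through $\beta=1-\lambda_n$ and
$b=b_n$. Reading (\ref{3.1}) backwards along $p$ gives corresponding quantities
$\alpha$ and $a$, with $a$ an average of $\sigma_{-1},\sigma_{-2},\ldots$. The
part of the energy which couples past and future is
\begin{eqnarray}
\Phi(p,q)=\min_{\hat u_0,\ldots,\hat u_n}\Big\{&&
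{\textstyle\frac12}\alpha|\hat u_0|^2+a\cdot\hat u_0+
{\textstyle\frac12}\beta|\hat u_n|^2-b\cdot\hat u_n\nonumber\\
&&+{\textstyle\frac12}\sum_{j=0}^{n-1}|v_j|^2+
{\textstyle\frac12}\sum_{j=0}^{n}\kappa_j|\hat u_j|^2\Big\}.
\label{4.1}
\end{eqnarray}
Suppose $n\geq L-1$, and let $p_1wq_1,\ldots,p_mwq_m$ lie in the support of an
$L$-minimal state. Appendix~\ref{appa} shows, for every $\kappa>0$, that
permuting their futures cannot lower the energy:
\begin{equation}
\sum_{i=1}^m\left[\Phi(p_i,q_{i+1})-\Phi(p_i,q_i)\right]\geq0,
\qquad q_{m+1}=q_1 .
\label{4.2}
\end{equation}

The sum in (\ref{4.2}) is exponentially small in $n$. We show next that, for
steps in ${\cal A}$ and $\kappa\geq10$, it is controlled by the two steps
adjacent to $w$, uniformly in $n$.

The Hessian of (\ref{4.1}) in each component is a tridiagonal matrix $M$, with
off-diagonal entries $-1$ and row sums at least $\kappa$. Hence $M^{-1}$ has
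nonnegative entries and row sums at most $1/\kappa$. Its corner entry is
$\Gamma=(M^{-1})_{0n}=1/\det M$. Interpolate $(\alpha,a)$ linearly between two
pasts, with increments $(\delta\alpha,\delta a)$, and interpolate $(\beta,b)$
between two futures. The derivative of $\Phi$ along the first interpolation is
$\frac12\delta\alpha|\hat u_0|^2+\delta a\cdot\hat u_0$. The mixed second
derivative is therefore
\begin{equation}
\Gamma\,(\delta a+\delta\alpha\,\hat u_0)\cdot
(\delta b-\delta\beta\,\hat u_n).
\label{4.3}
\end{equation}

During the interpolation $|a|,|b|\leq R$ and $\alpha,\beta\in[1-1/\kappa,1]$.
Each entry of $M\hat u$ is a difference of two vectors of length at most $R$,
so $|\hat u_j|\leq2R/\kappa$. By (\ref{3.1}), each past has
$|a-\sigma_{-1}|\leq2R/\kappa$, and each future has
$|b-\sigma_n|\leq2R/\kappa$. The two vectors in (\ref{4.3}) thus differ from
$\delta\sigma_{-1}$ and $\delta\sigma_n$ by at most $5R/\kappa$. Moreover
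$\partial\ln\det M/\partial\alpha=(M^{-1})_{00}\leq1/\kappa$, and likewise for
$\beta$. If $\Gamma_*$ is the value of $\Gamma$ at $\alpha=\beta=1$, it follows
that $1\leq\Gamma/\Gamma_*\leq e^{2/\kappa^2}$.

Since $|\delta\sigma|\leq2R$, expression (\ref{4.3}) divided by $\Gamma_*$
differs from $\delta\sigma_{-1}\cdot\delta\sigma_n$ by at most
\begin{equation}
\left[\frac{20}{\kappa}+\frac{25}{\kappa^2}+
\left(e^{2/\kappa^2}-1\right)\left(2+\frac5\kappa\right)^2\right]R^2
\leq\frac{24R^2}{\kappa}.
\label{4.4}
\end{equation}
Subtract $\Phi(p_1,q_{i+1})-\Phi(p_1,q_i)$ from the $i$-th term of
(\ref{4.2}). This leaves the sum unchanged, and turns each term into an
integral of (\ref{4.3}) over the unit square. If $x_i$ is the last step of
$p_i$ and $y_i$ the first step of $q_i$, we obtain
\begin{equation}
S:=\sum_{i=1}^m[\sigma(x_i)-\sigma(x_1)]\cdot[\sigma(y_{i+1})-\sigma(y_i)]
\geq-\frac{24mR^2}{\kappa}.
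\label{4.5}
\end{equation}

Let $K$ be the largest number of points of $T$ in a closed ball of radius $R$.
The vectors in $T-T$ of length at most $2R$ form a finite set. Let $\eta$ be
the least nonzero absolute value of a sum of at most $K$ scalar products of
such vectors, and define
\begin{equation}
\kappa_*=\max\{10,\ 25KR^2/\eta\}.
\label{4.6}
\end{equation}
This number depends only on $T$ and $\Lambda$. If $\kappa\geq\kappa_*$ and
$m\leq K$, then (\ref{4.5}) forces $S\geq0$.

This conclusion has a simple meaning. For fixed $w$, the matrix $P(xwy)$ is a
feasible {\it plan} for the transport problem
\begin{equation}
\hbox{minimize }\sum_{x,y}\pi_{xy}\,\sigma(x)\cdot\sigma(y),\qquad
\pi_{xy}\geq0,\quad\sum_y\pi_{xy}=P(xw),\quad\sum_x\pi_{xy}=P(wy).
\label{4.7}
\end{equation}
The optimal plans do not depend on the origin of the displacements. A plan
which is not optimal can be improved along a simple cycle. That is, it has
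positive entries $(x_i,y_i)$, in distinct rows and columns, for which $S<0$.
There are at most $K$ rows, so we have proved:

{\it If $\kappa\geq\kappa_*$, then in an $L$-minimal state with steps in
${\cal A}$, the matrix $P(xwy)$ solves (\ref{4.7}) for every word $w$ with
$|w|\geq L-1$.}

\section{Constructing the Ground State}
\label{sec5}

Call a state {\it regular} if $P(xwy)$ solves (\ref{4.7}) for every $w$. Let
$\Psi(\omega)$ be the polytope of probability vectors $(\psi_x)$ on ${\cal A}$
which have mean displacement $\omega$, and equal total weights entering and
leaving each type.

Regular states are built by a recursion. Start from $P(x)=\psi_x$ with
$\psi\in\Psi(\omega)$. Given the frequencies of length $n$, solve (\ref{4.7})
for each $w$ of length $n-1$, and use the solutions as the frequencies of
length $n+1$. The constraints in (\ref{4.7}) are the consistency conditions for
a shift-invariant measure, so this defines a state. Every regular state with
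step frequencies $\psi$ arises in this way. Neither heights nor curvatures
enter the recursion. Its only freedom is at a {\it tie}, by which we mean a
word for which (\ref{4.7}) has more than one solution.

To control ties, call a set of steps {\it oblique} if
\begin{equation}
[\sigma(x)-\sigma(x')]\cdot[\sigma(y)-\sigma(y')]\neq0
\label{5.1}
\end{equation}
whenever $x\neq x'$ end at a common type and $y\neq y'$ begin at a common type.
This is automatic for $d=1$. In general the left side is one of countably many
nonzero polynomials in the $t_l$ and a basis of $\Lambda$. Hence for almost
every array of wells all sets of steps are oblique.

For oblique steps, an optimal plan cannot be positive at all four corners of a
rectangle $\{x,x'\}\times\{y,y'\}$, since moving weight toward one of the
diagonals would lower its cost. Let $Q$ be the number of unordered pairs
$\{x,x'\}$ of distinct steps ending at a common type. In a regular state,
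\begin{equation}
\hbox{each pair has at most one $w$ of each length with $P(xw),P(x'w)>0$.}
\label{5.2}
\end{equation}
This follows by induction on the length, because two continuations $wy$ and
$wy'$ would give a rectangle. A word with $k$ left extensions accounts for at
least $k-1$ pairs. The number of occurring words therefore grows by at most $Q$
when the length increases by one.

Now let $w$ be a tie. Average the plan $P(xwy)$ with a different optimal plan.
The result is optimal, and its support, viewed as a bipartite graph, contains a
cycle. If some column of the support met every nonzero row, each other column
could have only one entry, and there would be no cycle. So the pairs belonging
to $w$ in (\ref{5.2}) do not all continue to the same word $wy$.

At each length, group the $Q$ pairs by the word to which they belong, putting a
pair without a word in a class by itself. These partitions become finer as the
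length grows, and every tie splits a class. Hence a regular state has fewer
than $Q$ ties, counting words of all lengths together.

Finally, let $E(\psi)$ be the least energy among all states with step
frequencies $\psi$. It is attained by compactness, and it is convex because
${\cal E}$ is affine in the state. A state attaining it is 1-minimal, hence
regular. Likewise, suppose the recursion has been carried out up to words of
length $L$. The least energy compatible with these frequencies is a convex
function of the plans last chosen. It is attained by an $L$-minimal state,
which by Sec.~\ref{sec4} continues the recursion. We have arrived at the
following.

\medskip\noindent{\bf Result 1.} {\it Let $d$, $N$, the heights and $\omega$ be
arbitrary. Suppose that all curvatures are at least $\kappa_*$ and that
${\cal A}$ is oblique.

(a) Every ground state is regular. At most $|{\cal A}|+(n-1)Q$ words of length
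$n$ occur in a regular state, so its entropy is zero.

(b) A regular state is determined by $\psi$ and by the plans chosen at fewer
than $Q$ ties.

(c) The least energy $E(\psi)$ of a regular state with step frequencies $\psi$
is convex, and
\begin{equation}
\epsilon(\omega)=\min_{\psi\in\Psi(\omega)}E(\psi).
\label{5.3}
\end{equation}
The best choice at a tie is again the minimum of a convex function on a
polytope. All ground states are thus found by at most $Q$ nested convex
minimizations, each of bounded dimension.}
\medskip

By (a) and (\ref{3.4}), the energy of a regular state is given to within
$O((1+\kappa)^{-n})$ by a sum of only $O(n)$ terms. There are no ties if at
most two occurring steps enter each type. There are also none when $d=1$, where
the unique optimal plan matches displacements in reverse order. On the line,
(\ref{5.3}) is therefore a single explicit minimization, which extends the
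reduction of \cite{GSU} to unequal curvatures above $\kappa_*$.

For $d=1$ and equal curvatures, ground states are in fact regular for every
$\kappa>0$. Occurrences of $xwy$ and $x'wy'$ with $\sigma(x)>\sigma(x')$ and
$\sigma(y)>\sigma(y')$ would give two ground state configurations which cross,
contrary to \cite{AL}. The recursion thus includes all the states of
\cite{GSU}, and (\ref{4.7}) is the form in which their ordering survives in
higher dimensions.

\section{One Well per Cell}
\label{sec6}

Let $T=\Lambda$ and $h=0$, so that steps are lattice vectors. We assume one of
the following:

(G) the scalar products $e_i\cdot e_j$, $i\leq j$, of a basis of $\Lambda$ are
linearly independent over the rationals;

(P) $d=2$ and $\Lambda$ is not rectangular.

\noindent Under (G), a rational combination of scalar products of lattice
vectors vanishes only if the same combination of their symmetrized tensor
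products vanishes. In particular (\ref{5.1}) holds.

A Delaunay cell is the convex hull of the lattice points nearest to some point
of space. In case (P) the cells are acute triangles and their faces \cite{CS},
and the vertices of such a triangle form an oblique set. In case (G) the cells
are also simplices. Otherwise the vertices of one would satisfy a minimal
affine relation $\sum n_i=0$, $\sum n_i\sigma_i=0$ with rational $n_i\neq0$.
As they lie on a sphere, $\sum n_i|\sigma_i|^2=0$, whence
$\sum n_i\,\sigma_i\otimes\sigma_i=0$. For every vector $e$, the numbers
$n_i(e\cdot\sigma_i)$ would then give another affine relation, necessarily
proportional to the first. This would make the $\sigma_i$ coincide.

For large $\kappa$, the lattice points in $c+(1+4/\kappa)\Omega$ belong to a
single Delaunay cell, whatever $c$ may be. Indeed, from counterexamples with
$\kappa\to\infty$ we could extract, after lattice translations, a fixed set of
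points with $c\to c'$. That set would lie in $c'+\Omega$, and so would consist
of points nearest to $c'$. Choose $\kappa_\Lambda\geq\kappa_*$ large enough for
this property to hold, and let $\kappa\geq\kappa_\Lambda$. By (\ref{2.4}), the
steps of a ground state are then the vertices of the Delaunay simplex having
$\omega$ in its relative interior. Their frequencies $\psi_x$ are the
barycentric coordinates of $\omega$.

We claim that two solutions of (\ref{4.7}) differ by an antisymmetric matrix.
In case (G), consider the support of their average. Every matrix $Z$ on this
support with zero row and column sums has zero cost, since a small multiple of
it can be added with either sign. Such matrices are spanned by integer ones.
For these (G) gives $\sum(Z_{xy}+Z_{yx})\,\sigma(x)\otimes\sigma(y)=0$, and
affine independence gives $Z+Z^T=0$.

In case (P), place the origin of the displacements at the orthocenter of the
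triangle. Then $\sigma(x)\cdot\sigma(y)$ equals a constant plus
$\nu_x\delta_{xy}$, where
\begin{equation}
\nu_x=[\sigma(x)-\sigma(x')]\cdot[\sigma(x)-\sigma(x'')]>0
\label{6.1}
\end{equation}
and $x',x''$ are the other two vertices. Every plan satisfies
$\pi_{xx}\geq[P(xw)+P(wx)-P(w)]_+$, with $[s]_+=\max(s,0)$. These three bounds
can be attained together. If one bracket is positive, use the plan supported on
row $x$ and column $x$. If none is, Hall's condition provides a plan with zero
diagonal. So a state is regular exactly when
\begin{equation}
P(xwx)=\left[P(xw)+P(wx)-P(w)\right]_+
\label{6.2}
\end{equation}
for all $x$ and $w$. Two optimal plans differ by a $3\times3$ matrix with zero
diagonal and zero row and column sums. Such a matrix is antisymmetric, which
proves the claim.

Reversing the order of the steps preserves $\omega$ and the energy
(\ref{3.5}). Averaging a ground state with its mirror image therefore gives a
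{\it reversible} ground state, in which $P(w)=P(\tilde w)$ for the reversal
$\tilde w$ of any word.

Let $w$ be a tie in a reversible regular state. By antisymmetry, some two steps
are both left and right extensions of $w$. They are then left extensions of
$\tilde w$ too, and (\ref{5.2}) gives $w=\tilde w$. The matrix $P(xwy)$ is
consequently symmetric. There is only one symmetric optimal plan, as the
difference of two would be both symmetric and antisymmetric. No freedom is left
in the recursion.

\medskip\noindent{\bf Result 2.} {\it Assume (G) or (P), and
$\kappa\geq\kappa_\Lambda$. For every $\omega$ there is exactly one reversible
ground state. It is obtained from the barycentric coordinates of $\omega$ by
the recursion (\ref{4.7}), with the symmetric plan chosen at each tie. Its word
frequencies do not depend on $\kappa$.}
\medskip

In case (P), inserting (\ref{6.1}) in (\ref{3.5}) gives
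\begin{equation}
\epsilon(\omega)=\frac{|\omega|^2}{2}+\sum_x\nu_x\left[
\frac{\gamma\psi_x-\psi_x^2}{2}+\gamma\sum_w\lambda^{|w|+1}P(xwx)\right].
\label{6.3}
\end{equation}
For the triangular lattice of unit spacing, App.~\ref{appc} shows that
$\kappa>16/5$ suffices here and in the next section.

\section{Ground States on Planar Lattices}
\label{sec7}

Assume (P), and denote the vertices of a Delaunay triangle containing $\omega$
by the letters $1,2,3$. Condition (\ref{6.2}) is equivalent to the rule
\begin{equation}
\hbox{$xwx$ and $ywy'$ do not both occur if $y\neq x$ and $y'\neq x$.}
\label{7.1}
\end{equation}
Let $\mu$ be the reversible ground state and $X$ its support. Every ground
state is supported in $X$, since its average with its mirror image is $\mu$.

We analyze $\mu$ by repeatedly deleting letters. Each deletion will be
invertible, will commute with reversal, and will preserve (\ref{7.1}).
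Frequencies are always counted per particle of the original chain.

{\it First stage.} Suppose that, after relabeling, $\psi_1\geq\psi_2+\psi_3$.
By (\ref{6.2}) for the empty word, every 2 or 3 stands between two 1's. Delete
one 1 from each finite run of 1's. The frequencies become
\begin{equation}
(\psi_1-\psi_2-\psi_3,\ \psi_2,\ \psi_3),
\label{7.2}
\end{equation}
and the deletion is undone by the substitution
$\theta_1:1\mapsto1,\ 2\mapsto12,\ 3\mapsto13$. Occurrences of $xwy$ in the new
sequence correspond to occurrences of $x\,\theta_1(w)1\,y$ in the old one, so
(\ref{7.1}) is preserved. Repeat this for as long as one frequency is at least
the sum of the other two.

{\it Second stage.} When no such frequency remains, (\ref{6.2}) shows that no
letter is followed by itself. By reversibility,
\begin{equation}
A:=P(23)=P(32)={\textstyle\frac12}(\psi_2+\psi_3-\psi_1),
\label{7.3}
\end{equation}
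and similarly for $B:=P(31)$ and $C:=P(12)$. Equation (\ref{6.2}) gives
\begin{equation}
P(131)=[B-A]_+,\qquad P(121)=[C-A]_+,\qquad P(212)=[C-B]_+ .
\label{7.4}
\end{equation}
Relabel so that $A\geq B\geq C$. These three frequencies then vanish, so
$P(123)=C$ and $P(231)=B$. Using (\ref{6.2}) with $w=23$, we find
\begin{equation}
P(1231)=[B+C-A]_+,\qquad P(3232)=[A-B-C]_+ .
\label{7.5}
\end{equation}

Consecutive 1's are separated by {\it blocks} in which 2 and 3 alternate, and
the blocks have total frequency $B+C$. If $A\geq B+C$ (case I), all blocks have
length at least three. Otherwise (case II), they have length two or three. In
either case, delete the last two letters of each block of length at least
three. In case I every block is shortened. In case II the shortened blocks have
frequency $2A-B-C$. Each shortening removes one pair 23 and one pair 32, so in
both cases
\begin{equation}
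(A,B,C)\ \longmapsto\ (|A-B-C|,\ B,\ C).
\label{7.6}
\end{equation}
The new sequence again has no letter followed by itself. We relabel and repeat.

It remains to check that (\ref{7.1}) survives. In case I, let $\Theta(w)$ be
$w$ with each maximal run of 2's and 3's lengthened by two letters. An
occurrence of $xwy$ in the new sequence comes from $x\Theta(w)y$ in the old
one, and the rule follows.

For case II, give the moves $1\to2\to3\to1$ the sign $+$ and their reverses the
sign $-$. Record the signs with which a nonempty word $w$ is entered and left.
If $w$ begins and ends with the same letter, (\ref{7.1}) says that $(+,-)$ and
$(-,+)$ do not both occur. Otherwise it says that $(+,+)$ and $(-,-)$ do not
both occur.

The new blocks are $2$, $3$, $23$ and $32$. Only words with two extensions on
each side need be considered. If such a word contains no 1, it is 2 or 3, and
the rule holds because 323 and 232 are absent. Otherwise it begins with $1$,
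$21$ or $31$, and ends with $1$, $12$ or $13$. Form $\Theta(w)$ by restoring
the complete blocks and changing the ends as follows:
\begin{equation}
\hbox{initial: }21\mapsto321,\quad31\mapsto231;\qquad
\hbox{final: }12\mapsto123,\quad13\mapsto132 .
\label{7.7}
\end{equation}
At the left end, the new words $1\cdot21$, $3\cdot21$, $1\cdot31$, $2\cdot31$
come from the old words $12\cdot321$, $1\cdot321$, $13\cdot231$, $1\cdot231$,
respectively. The right end is the mirror image of this. Thus each occurrence
of $w$ comes from an occurrence of $\Theta(w)$ entered and left with the same
signs. Also, $\Theta$ interchanges 2 and 3 both as first and as last letters,
so it preserves whether these two letters agree. A violation at $w$ would
therefore give one at $\Theta(w)$.

This two-stage algorithm is related to known ones. The change of variables
(\ref{7.3}) appears in the Reverse algorithm \cite{ALabbe}, and in the
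coordinates $(A-B,B-C,C)$ case II is one branch of Cassaigne's algorithm
\cite{CLL}.

We can now determine every invariant measure on $X$. Its average with its
mirror image obeys (\ref{7.1}), and gives zero frequency to every word absent
from $\mu$. By (\ref{6.2}), (\ref{7.4}) and (\ref{7.5}), its weights therefore
satisfy the same weak inequalities as those of $\mu$ at each step of the
algorithm. Appendix~\ref{appb} shows that these inequalities determine the
letter frequencies. So all invariant measures on $X$ have mean spacing
$\omega$.

Suppose first that the first stage never ends. A tie needs three extensions on
each side, so a nonempty tie begins and ends with 1 and has the form
$\theta_1(w)1$. Then $w$ is a shorter tie of the next state. The empty word is
not a tie during the first stage, so there are no ties at all. Hence $\mu$ is
the only invariant measure on $X$.

Suppose next that the second stage is reached. A nonempty word then has at most
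two left extensions, and cannot be a tie. An invariant measure is therefore
determined by its symmetrized weights $A,B,C$ and by
\begin{equation}
2\chi=P(12)-P(21)=P(23)-P(32)=P(31)-P(13).
\label{7.8}
\end{equation}
If $\chi=0$, the measure is $\mu$. The deletions leave $|\chi|$ unchanged, and
$|\chi|\leq\min(A,B,C)$ at every step.

Let $\chi\neq0$. Case I lowers $A+B+C$ by at least $2|\chi|$, and case II does
not raise it, so eventually only case II occurs. It interchanges $A-B$ and
$B-C$, and lowers the smallest weight by $A-B$. This can continue forever only
if $A=B=C$. By (\ref{7.4}) and its permutations, the only sequences left are
then the repetitions of $123$ and of $321$. So $X$ consists of two periodic
orbits which are mirror images, and $\omega$ is rational.

Conversely, let $\omega$ have rational coordinates in a basis of $\Lambda$.
After rescaling, the weights are integers. Their sum decreases until one letter
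remains in the first stage, or until $(A,B,C)$ is proportional to $(1,0,0)$ or
$(1,1,1)$. Undoing the deletions, starting from the repetition of $1$, $23$ or
$123$, produces the ground states. For example, $\psi=(2,2,3)/7$ gives
$(A,B,C)\propto(3,3,1)\mapsto(1,3,1)\mapsto(1,1,1)$. Reading backwards,
$123\mapsto12313\mapsto1231323$. The last word and its mirror image are two
distinct ground states of period seven.

Finally, $\epsilon$ cannot be affine on a segment. If it were, the average of
the reversible ground states at the ends would be the reversible ground state
at the midpoint. Its support would then carry measures with different mean
spacings. To summarize:

\medskip\noindent{\bf Result 3.} {\it Let $\Lambda$ be a non-rectangular planar
lattice with $\kappa\geq\kappa_\Lambda$, or the unit triangular lattice with
$\kappa>16/5$.

(a) The energy $\epsilon(\omega)$, given by (\ref{6.3}), is strictly convex.

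(b) For rational $\omega$, either there is one ground state and it is periodic,
or the ground states are the mixtures of two periodic mirror images. They are
constructed by (\ref{7.2}) and (\ref{7.6}).

(c) For every other $\omega$ the ground state is unique, and it is the only
invariant measure on its support. It has at most $3n$ words of length $n$.}
\medskip

In case (c) every configuration in the support has mean spacing $\omega$. By
uniqueness, the state is the limit of the periodic ground states for any
sequence of rational approximants.

These states need not resemble those on the line. An Arnoux-Rauzy system
\cite{AR} is the minimal subshift generated by the words
$\theta_{i_1}\cdots\theta_{i_k}(1)$. Here $\theta_2$ and $\theta_3$ are defined
like $\theta_1$, and each index appears infinitely often. The letter
frequencies of these systems lie in the Rauzy gasket \cite{AS}. At such
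frequencies the first stage runs forever, with indices $i_1,i_2,\ldots$. So $X$
contains the Arnoux-Rauzy system, and by (c) equals it. Thus {\it every
Arnoux-Rauzy system on three letters is the unique ground state for some
$\omega$.}

Three published theorems now apply.

(i) The system with indices $123123\ldots$ is measurably isomorphic to a
rotation of the two-dimensional torus \cite{Rauzy}. This ground state is
quasiperiodic.

(ii) Some Arnoux-Rauzy systems contain words of equal length whose letter
counts differ by arbitrarily large amounts \cite{CFZ}. Since the three steps
are affinely independent, $u_j-j\omega$ is unbounded in the corresponding
ground states.

(iii) Some Arnoux-Rauzy systems are measure-theoretically weakly mixing
\cite{CFM}. These ground states are not factors of a rotation. They cannot be
written as $u_j=j\omega+\phi+F(j\omega+\phi)$, with $\phi$ uniformly
distributed, for any measurable periodic $F$.

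\section{Conclusion}
\label{concl}

For sufficiently curved paraboloidal wells, the ordering of one-dimensional
ground states can be replaced by the transport condition (\ref{4.7}). This
gives a finite convex reduction in any dimension, for any number of wells per
cell and for unequal curvatures. On non-rectangular planar lattices it gives a
complete solution. Three questions remain.

First, we have not solved the problem at small curvature. Appendix~\ref{appc}
shows that additional steps must then appear on the triangular lattice, so that
for almost every $\omega$ the ground state rearranges as $\kappa$ decreases.

Second, the examples without a hull function lie in the Rauzy gasket, which has
zero area. We do not know whether a hull function exists for almost every
$\omega$. The answer should depend on the rate of convergence of (\ref{7.6}).

Third, our wells are isotropic, so that the coupling $\Gamma$ across a word is
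a positive number. For anisotropic wells it is a matrix, and the cost in
(\ref{4.7}) would depend on the word. An extension to general smooth potentials
would have to deal with this.

\appendix
\section{The Exchange Inequality}
\label{appa}

We prove (\ref{4.2}) by the subaction argument of ergodic optimization
\cite{Jenkinson,LOT}. Let $\mu$ be $L$-minimal, and let $Y$ be the set of
sequences all of whose words of length $L$ occur in $\mu$. These words are the
edges of a finite graph on the words of length $L-1$. Every edge lies on a
cycle, because the frequencies form a positive circulation.

The frequency vectors of invariant measures on $Y$ form the polytope of
normalized circulations. That of $\mu$ lies in its relative interior. The least
energy is a convex function on this polytope, so it has a subgradient there.
Hence there is a function $\varphi$ of $z_0\cdots z_{L-1}$ such that
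$\bar f=f_0-\varphi$ has mean zero in $\mu$, and nonnegative mean in every
invariant measure on $Y$. Write $\bar f_j$ for its translates.

For a future $q=z_0z_1\cdots$ in $Y$, let $U(q)$ be the infimum of
$\sum_{j=-J}^{-1}\bar f_j$ over all $J\geq0$ and all pasts allowed in $Y$. Any
path can be closed by a bounded number of edges, and the sum of $\bar f$ around
a periodic sequence is nonnegative. Since $\bar f$ depends exponentially weakly
on distant steps, $U$ is finite. For the same reason it is continuous, futures
with the same first $L$ steps having the same allowed pasts. By definition of
$U$,
\begin{equation}
F_j:=\bar f_j+U(z_jz_{j+1}\cdots)-U(z_{j+1}z_{j+2}\cdots)\geq0 .
\label{A.1}
\end{equation}
The function $F_j$ has mean zero in $\mu$, so it vanishes on the support.

Since $n\geq L-1$, the sequences $p_iwq_{i+1}$ belong to $Y$. Therefore
\begin{equation}
\sum_{i=1}^m\sum_{j=-J}^{n-1}
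\left[F_j(p_iwq_{i+1})-F_j(p_iwq_i)\right]\geq0 .
\label{A.2}
\end{equation}
The $\varphi$ terms cancel, because no word of length $L$ meets both the past
and the future. The terms $U(q_i)$ cancel in the sum over $i$. The $U$ terms at
$j=-J$ cancel in the limit $J\to\infty$, by continuity.

By (\ref{3.2}), $\sum_{j=-J}^{n-1}f_j$ is the least energy of the chain from
$-J$ to $n$, with $\hat u_{-J}=0$ and with the term $W_n(\hat u_n)$ added at
its right end. Eliminate $\hat u_{-J+1},\ldots,\hat u_{-1}$ by the mirror image
of (\ref{3.2}). The result is $\Phi(p,q)+o(1)$, plus terms independent of $q$.
These last terms cancel in (\ref{A.2}), and (\ref{4.2}) follows.

\section{Convergence of the Algorithm}
\label{appb}

We show that the weight vectors compatible with a given infinite run of the
algorithm lie on one ray. Work in the coordinates used at the start of the
stage which lasts forever. After each step the compatible vectors lie in a cone
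spanned by nonnegative vectors $E_1,E_2,E_3$. Let $e_i$ be the sum of the
coordinates of $E_i$. The points $E_i/e_i$ are the vertices of nested
triangles.

In the first stage, subtraction from $\psi_1$ replaces the three vectors by
$(E_1,E_1+E_2,E_1+E_3)$. The $e_i$ start at $(1,1,1)$ and always obey the
triangle inequalities. If the next subtraction is from $\psi_2$, the sums
become $(2e_1+e_2,\ e_1+e_2,\ 2e_1+e_2+e_3)$, which agree to within a factor 3.
Either such changes of index occur infinitely often, or one index is eventually
used forever. In the latter case the other two weights vanish, and only one ray
remains.

In the second stage, write the weight vector as $(A-B)E_1+(B-C)E_2+CE_3$, with
initial vectors $(1,0,0)$, $(1,1,0)$, $(1,1,1)$. With $A'=|A-B-C|$, a step
followed by relabeling gives the new vectors
\begin{equation}
\begin{array}{ll}
(E_2,\ E_1+E_3,\ E_3)&\hbox{in case II},\\
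(E_2,\ E_1+E_3,\ 2E_1+E_3)\quad&\hbox{in case I with }A'\leq C,\\
(E_2,\ E_1+E_2,\ 2E_1+E_3)&\hbox{in case I with }C\leq A'\leq B,\\
(E_1,\ E_1+E_2,\ 2E_1+E_3)&\hbox{in case I with }B\leq A'.
\end{array}
\label{B.1}
\end{equation}
The inequalities $e_1\leq e_2\leq e_1+e_3$ and $e_3\leq2e_2$ hold initially and
are preserved by each line. After case I we also have $e_2\leq e_3$. So if case
I is followed by one of the first three lines, the resulting sums agree to
within a factor 4. If this happens only finitely often, the run eventually uses
only the first line or only the last. These possibilities force $A=B=C$ and
$B=C=0$, respectively, and one ray remains.

In all other cases, in either stage, the three sums agree to within a factor 4
infinitely often. Consider such a moment. Two steps later, some one of the
present vectors is a summand of all three new ones. This is clear in the first
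stage, and also if the second step is the last line of (\ref{B.1}). Otherwise,
note that after any line the second and third vectors share a summand, and that
in the first three lines every new vector contains $E_2$ or $E_3$.

A step multiplies the largest sum by at most 3. The common vertex therefore has
weight at least $1/36$ in each new vertex, and the diameter of the triangle is
multiplied by at most $35/36$. As this happens infinitely often, the triangles
shrink to a point.

\section{Range of Curvature for the Triangular Lattice}
\label{appc}

Sections~\ref{sec6} and \ref{sec7} use the size of $\kappa$ only to show that a
ground state takes its steps from one triangle and obeys (\ref{7.1}). We verify
both facts for unit spacing and $\kappa>16/5$. In this range $\lambda<1/5$ and
$\gamma^{-1}<3/2$.

Let $c$ be as in Sec.~\ref{sec2}, and fix $\ell\in\Lambda$. At each site where
$\ell\cdot(v_j-c)>\frac12\gamma|\ell|^2$, subtract $\ell$ from $\sigma_j$,
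independently with a small probability $\delta$. By (\ref{3.5}), the change in
${\cal E}-c\cdot\langle\sigma_0\rangle$ is
\begin{equation}
-\delta\left\langle\left[\ell\cdot(v_0-c)-
{\textstyle\frac12}\gamma|\ell|^2\right]_+\right\rangle+O(\delta^2).
\label{C.1}
\end{equation}
This cannot be negative, so $v_j-c\in\gamma\Omega$. The argument for
(\ref{2.4}) now gives $\sigma_j-c\in\gamma^{-1}\Omega$. That set has diameter
$2/(\gamma\sqrt3)<\sqrt3$. The steps are therefore mutual nearest neighbors,
and lie in one triangle.

For equal curvatures $\delta\alpha=\delta\beta=0$ in (\ref{4.3}), and $\Gamma$
is a positive constant. Inequality (\ref{4.2}) with $m=2$ becomes
\begin{equation}
(a_1-a_2)\cdot(b_1-b_2)\leq0 ,
\label{C.2}
\end{equation}
where $a_i$ and $b_i$ now belong to the past $p_i$ and the future $q_i$.
Suppose that $xwx$ and $ywy'$ both occur, with $y,y'\neq x$. Apart from a
factor $1-\lambda$, the two differences in (\ref{C.2}) equal the unit vectors
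$\sigma(x)-\sigma(y)$ and $\sigma(x)-\sigma(y')$, with errors of length at most
$\lambda/(1-\lambda)<1/4$. These unit vectors make an angle of at most
$60^\circ$. Each error turns its vector by less than $15^\circ$, since
$1/4<\sin15^\circ$. The scalar product is therefore positive. This contradicts
(\ref{C.2}) and proves (\ref{7.1}).

Some lower bound on $\kappa$ is necessary. Choose $\omega$ so that translation
by $\omega$ is uniquely ergodic on ${\Bbb R}^2/\Lambda$, and so that no point
of $\omega-\Lambda$ lies on the boundary of $2\Omega$. Almost every $\omega$
qualifies. Comparison with a uniformly spaced chain gives
$\langle|v_0-\omega|^2\rangle\leq\kappa\rho^2$ in a ground state. As
$\kappa\to0$, every limit of the law of $u_0$ modulo $\Lambda$ is thus
invariant under the translation, and hence uniform.

Since $\tau_j$ is a lattice point nearest to $u_j$, each $\ell$ with
$\omega-\ell$ in the interior of $2\Omega$ then has a positive limiting
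frequency. Now $2\Omega$ is the Voronoi cell of $2\Lambda$, so there is one
such $\ell$ in each of the four classes of $\Lambda/2\Lambda$. For small
$\kappa$, every ground state with this $\omega$ therefore uses at least four
different steps.

\end{document}
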